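# Wave and Dirac equations with noncommutative time: Moyal potentials at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lechner and Verch constructed Green operators and a scattering operator for $D+\lambda W$ when $D$ is hyperbolic, $W$ has a smooth compactly supported kernel, and $\lambda$ is small. Later work reached all $\lambda$ outside a discrete set, still assuming compact support. This excludes the motivating example, the Moyal potential $Wf=w\star f$ with noncommutative time. We treat that example without cutoffs, for the Klein–Gordon and Dirac equations. The Green operators and the scattering operator exist for every complex $\lambda$, and their Born series have infinite radius of convergence. For sums of Moyal potentials and Schwartz kernels, the exceptional couplings form a discrete set. For symmetric perturbations of the Dirac equation, a unitary scattering operator exists at every real coupling, even where Green operators do not. For perturbations of the free Dirac operator it is implementable in Fock space.

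## 1. Known results and what is new

Consider $D_\lambda=D+\lambda W$ on Minkowski space, with $W$ nonlocal in time. The best previous results known to me are the following.

* Lechner and Verch [LV] constructed Green, Møller and scattering operators for $C_0^\infty$ kernels and small $|\lambda|$. They left the Moyal potential open, noting that it requires an asymptotic formulation of scattering.
* Verch [V2], crediting Strohmaier, noted that these Green operators are meromorphic in $\lambda$. Fewster [F] proved existence outside a discrete set of couplings for a large class of Green-hyperbolic operators. His perturbations act within a compact region and lose fewer derivatives than the Green operators gain. The Moyal potential violates the first hypothesis, and for the Dirac equation also the second.
* Finster, Murro and Schmid [FMS] solved the Cauchy problem for nonlocal potentials that are either retarded, or small and of finite range in time. A Moyal potential is in general neither retarded nor of finite range.
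* Borris and Verch [BV] constructed an implementable Dirac scattering operator for Moyal potentials with *commutative* time. For noncommutative time, scattering operators were constructed after introducing cutoffs; see [B] and [V1, §6].

This paper proves three improvements.

1. Compact support is removed for a class containing all Moyal potentials with Schwartz symbol, scalar in the Dirac case (Theorem 1).
2. For the Moyal potential of [LV] there are **no exceptional couplings**, and perturbation theory converges on all of $\mathbb C$ (Theorem 2).
3. For symmetric Dirac equations, the scattering operator exists and is unitary at **every real coupling** (Theorem 3). This goes beyond [LV] and [F] even for $C_0^\infty$ kernels.

Proposition 4 shows that the restriction to scalar symbols is necessary. Curved spacetimes and prenormally hyperbolic operators other than Dirac operators are not treated.

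The Fredholm strategy follows [V2, F], and the weighted estimates are in the spirit of Kato's smooth perturbations. Theorem 2 uses the fact that left multiplications commute with right multiplication by the time coordinate. Balachandran, Govindarajan, Molina and Teotonio-Sobrinho [BGMT] used this fact for the noncommutative Schrödinger equation. We combine it with a global compactness estimate and Ringrose's argument for triangular compact operators [R].

## 2. Setting and results

Let $n=s+1\ge2$, $x=(t,\mathbf x)$, $P=-i\partial=(P_0,\mathbf P)$ and $\langle t\rangle=(1+t^2)^{1/2}$. Dots denote Euclidean products. Functions take values in $\mathbb C^N$, and $\mathcal S$ is Schwartz space. We write $\tilde f(t,p)$ for the unitary Fourier transform in $\mathbf x$. The inner products of $L^2(\mathbb R^n)$ and $L^2(\mathbb R^s)$ are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$, antilinear in the first entry.

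**The differential operator.** Fix $m\ge0$. Let $D=D_0+Q$ be of one of two types.

* *Klein–Gordon:* $D_0=\Box+m^2$ and $Q=b^\nu(x)\partial_\nu+V(x)$. Put $\delta=1$.
* *Dirac:* $D_0=-i\gamma^\nu\partial_\nu+m$ and $Q=V(x)$. Put $\delta=0$. The Dirac matrices are chosen with $\gamma^0$ and $\gamma^0\gamma^j$ Hermitian.

The coefficients of $Q$ are smooth matrix functions. They and all their derivatives are $O(\langle t\rangle^{-5})$, uniformly in $\mathbf x$.

**The perturbation.** For a real antisymmetric $n\times n$ matrix $\theta$ and a matrix-valued Schwartz function $w$, set
$$X=x+\theta P,\qquad (e^{ik\cdot X}f)(x)=e^{ik\cdot x}f(x-\theta k),\qquad L_{\theta,w}=(2\pi)^{-n}\int\hat w(k)\,e^{ik\cdot X}\,dk,$$
where $\hat w(k)=\int e^{-ik\cdot x}w(x)\,dx$. This is the Moyal multiplier $f\mapsto w\star f$ of [LV], whose deformation matrix is $-2\pi\theta$. For scalar $w$, right multiplication is $L_{-\theta,w}$.

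An operator is *elementary* if it is some $L_{\theta,w}$ or has a Schwartz integral kernel. An operator $W$ is *admissible* if it is a finite sum of elementary operators and, in the Dirac case, the Moyal symbols are scalar. Different summands may have different $\theta$.

**Solutions.** We use the Fréchet spaces
$$\mathcal E=\{h:\langle t\rangle^{2}\partial^\alpha h\in L^2\ \ \forall\alpha\}\supset\mathcal S,\qquad \mathcal M=\{f:\langle t\rangle^{-2}\partial^\alpha f\in L^2\ \ \forall\alpha\}.$$
Note that $\mathcal M\subset C^\infty(\mathbb R;H^\infty)$, where $H^\infty=\bigcap_rH^r(\mathbb R^s)$. Put $\mathrm{Sol}_\lambda=\{f\in\mathcal M:D_\lambda f=0\}$. For $Q=0$, the space $\mathrm{Sol}_0$ consists of all free solutions with Cauchy data in $H^\infty$.

Call $f\in\mathcal M$ *retarded* if $\|\partial^\alpha f(t)\|_{L^2(\mathbb R^s)}\to0$ as $t\to-\infty$ for every $\alpha$. Define *advanced* using $t\to+\infty$. We show in Section 3 that, for $h\in\mathcal E$, the equation $Df=h$ has a unique retarded solution $R^+h$ and a unique advanced solution $R^-h$. Set $R=R^--R^+$. If $f\in\mathcal M$ and $Df\in\mathcal E$, its asymptotes are
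$$f_{\rm in}=f-R^+Df\in \mathrm{Sol}_0,\qquad f_{\rm out}=f-R^-Df\in\mathrm{Sol}_0 .$$
Let $\Lambda$ be the set of $\lambda\in\mathbb C$ for which $\mathrm{Sol}_\lambda$ contains a nonzero retarded or advanced element.

**Theorem 1.** *Let $W$ be admissible.*

(a) *$\Lambda$ is a closed discrete subset of $\mathbb C$, and $0\notin\Lambda$. For every $\lambda$, the retarded and the advanced elements of $\mathrm{Sol}_\lambda$ form finite-dimensional spaces.*

(b) *For $\lambda\notin\Lambda$, the operators $1+\lambda WR^\pm$ are topological automorphisms of $\mathcal E$ and of $\mathcal S$. Set*
$$R^\pm_\lambda=R^\pm(1+\lambda WR^\pm)^{-1}:\mathcal E\to\mathcal M .$$
*For $g\in\mathcal E$, the function $R_\lambda^\pm g$ is the unique retarded, respectively advanced, solution of $D_\lambda f=g$. It is holomorphic in $\lambda$, and $R^\pm_\lambda D_\lambda g=g$.*

(c) *For $\lambda\notin\Lambda$, the Møller maps $f\mapsto f_{\rm in}$ and $f\mapsto f_{\rm out}$ are bijections $\mathrm{Sol}_\lambda\to\mathrm{Sol}_0$. The scattering operator $S_\lambda:f_{\rm in}\mapsto f_{\rm out}$ is*
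$$S_\lambda=1+\lambda R(1+\lambda WR^+)^{-1}W.\tag{1}$$

Given $\theta$, put $a=(\theta_{01},\dots,\theta_{0s})$. Time is noncommutative when $a\ne0$. Define $U=e^{iP_0\,a\cdot\mathbf P}$, so that
$$\widetilde{Uf}(\tau,p)=\tilde f(\tau+a\cdot p,\,p).$$

**Theorem 2.** *Let $Q=0$ and $W=L_{\theta,w}$, with $\theta$ arbitrary and $w$ Schwartz (scalar in the Dirac case). Then $\Lambda=\emptyset$, and the following hold for every $\lambda\in\mathbb C$.*

(a) *For $g\in\mathcal E$ and $f_0\in\mathrm{Sol}_0$, the Born series*
$$R_\lambda^\pm g=\sum_{j\ge0}R^\pm(-\lambda WR^\pm)^jg,\qquad S_\lambda f_0=f_0+\lambda\sum_{j\ge0}R(-\lambda WR^+)^jWf_0$$
*converge in $\mathcal M$, locally uniformly in $\lambda$.*

(b) *If $\tilde g$ vanishes on $\{t-a\cdot p<c\}$, so does $\widetilde{R^+_\lambda g}$. The same holds for $R_\lambda^-$ and $\{t-a\cdot p>c\}$.*

(c) *For every $c\in\mathbb R$ and all Cauchy data in $H^\infty$, there is exactly one $f\in\mathrm{Sol}_\lambda$ such that $Uf$ has those data at time $c$.*

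**Theorem 3.** *In the Dirac case, let $\gamma^0V(x)$ be Hermitian. Let $W$ be admissible with $\gamma^0W$ symmetric, and let $\lambda$ be any real number.*

(a) *Every $f_0\in\mathrm{Sol}_0$ equals $f_{\rm in}$ for some $f\in\mathrm{Sol}_\lambda$, and $f_{\rm out}$ depends only on $f_0$. The map $S_\lambda:f_0\mapsto f_{\rm out}$ is a bijection of $\mathrm{Sol}_0$. It extends to a unitary on the completion of $\mathrm{Sol}_0$ in the conserved norm $\|f_0(t)\|_{L^2(\mathbb R^s)}$.*

(b) *Part (a) also holds in the setting of [LV]: $V$ is smooth with no growth or decay condition, $W$ has a $C_0^\infty$ kernel, and solutions are smooth with spacelike compact support.*

(c) *If $V=0$, then $S_\lambda$ is unitarily implementable in the vacuum Fock representation of the free Dirac field.*

Real exceptional couplings do occur in Theorem 3, by a variant of an example in [LV]. Take $u\in C_0^\infty$ such that the real number $c=\langle\gamma^0Du,u\rangle$ is nonzero, and let $Wf=\langle\gamma^0Du,f\rangle Du$. Then $D_{-1/c}u=0$, so no Green operators exist at $\lambda=-1/c$.

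## 3. Estimates

We assign the matrix $\theta=0$ to an operator with Schwartz kernel.

**Lemma 1.** *Let $W$ be elementary, with matrix $\theta$, and let $X=x+\theta P$.*

(i) *$W$ is bounded on $L^2$ and compact from $H^1(\mathbb R^n)$ to $L^2$. Also $\|W(e^{il\cdot x}v)\|_{L^2}\le C|v|$ for all $l\in\mathbb R^n$ and $v\in\mathbb C^N$.*

(ii) *$W^*$, $[\partial_\nu,W]$, $X_\nu W$ and $WX_\nu$ are elementary, with the same $\theta$.*

(iii) *Each $x^\beta\partial^\alpha W$ is a finite sum $\sum_\sigma W_\sigma\partial^\sigma$, where the $W_\sigma$ are elementary with the same $\theta$.*

*All bounds and operations are continuous in the Schwartz topology of the symbol or kernel.*

*Proof.* This is immediate for Schwartz kernels, so let $W=L_{\theta,w}$.

Each $e^{ik\cdot X}$ is unitary, so $W$ is bounded. Its kernel in Fourier space has size $(2\pi)^{-n}|\hat w(k-l)|$. Hence $W1_{|P|\le r}$ is Hilbert–Schmidt. The remainder has norm at most $\|W\|/r$ from $H^1$ to $L^2$, which gives compactness. Finally, $W(e^{il\cdot x}v)=e^{il\cdot x}w(x+\theta l)v$. This proves (i).

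We have $L_{\theta,w}^*=L_{\theta,w^*}$ and $[\partial_\nu,L_{\theta,w}]=L_{\theta,\partial_\nu w}$. Direct differentiation gives
$$X_\nu e^{ik\cdot X}=\big(-i\partial_{k_\nu}+(\theta k)_\nu\big)e^{ik\cdot X},\qquad e^{ik\cdot X}X_\nu=\big(-i\partial_{k_\nu}-(\theta k)_\nu\big)e^{ik\cdot X}.$$
Integration by parts in $k$ proves (ii). For (iii), write $x=X-\theta P$ and use (ii) repeatedly to move derivatives to the right. ∎

In particular, elementary operators act continuously on $\mathcal S$, and by duality on $\mathcal S'$.

Now fix a sum $W=\sum_{j=1}^JW_j$ of elementary operators. Let $a_j$ be the vector $a$ belonging to $W_j$, and let $a_0=0$. Define
$$\mu_j(t,p)=1+(t+a_j\cdot p)^2,\qquad \mu=\min_{0\le j\le J}\mu_j .$$
These weights act by multiplication on $\tilde f$. Thus $\mu_j$ is the operator $1+X_0^2$ belonging to $W_j$. They satisfy
$$\mu\le\langle t\rangle^2\le C\langle p\rangle^2\mu,\qquad \sup_p\int\mu(t,p)^{-1}dt\le(J+1)\pi.\tag{2}$$
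For $k\ge0$, introduce the Hilbert spaces
$$\mathcal E^k=\{h:\mu\,\partial^\alpha h\in L^2,\ |\alpha|\le k\},\qquad \mathcal M^k=\{f:\mu^{-1}\partial^\alpha f\in L^2,\ |\alpha|\le k\}.$$
By (2), $\mathcal E=\bigcap_k\mathcal E^k$ and $\mathcal M=\bigcap_k\mathcal M^k$, including their topologies. Since $\mu(t+y,p)\le2\langle y\rangle^2\mu(t,p)$, translations act boundedly and strongly continuously on these spaces. Mollification then shows that $\mathcal E$ is dense in each $\mathcal E^k$.

Put $\omega=(|p|^2+m^2)^{1/2}$ and $H(p)=\gamma^0(\gamma^jp_j+m)$. The Green operators of $D_0$ are
$$\widetilde{R_0^\pm h}(t,p)=\pm\int_{\pm(t-t')>0}G(t-t',p)\,\tilde h(t',p)\,dt',$$
where $G(t,p)=\omega^{-1}\sin(t\omega)$ for Klein–Gordon and $G(t,p)=ie^{-itH(p)}\gamma^0$ for Dirac. They commute with derivatives.

**Lemma 2.** *For every $k\ge0$ the following hold.*

(i) *$W:\mathcal M^k\to\mathcal E^k$ is bounded, and $W:\mathcal M^1\to\mathcal E^0$ is compact. Each seminorm $\|x^\beta\partial^\alpha Wf\|_{L^2}$ is bounded by $C\|f\|_{\mathcal M^r}$ for some $r$. In particular, $W:\mathcal M\to\mathcal S$ is continuous.*

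(ii) *$R_0^\pm:\mathcal E^k\to\mathcal M^{k+\delta}$ is bounded.*

(iii) *$Q:\mathcal M^{k+\delta}\to\mathcal E^k$ is bounded, and $1+QR_0^\pm$ is invertible on $\mathcal E^k$ by its Neumann series.*

*Proof.* (i) By Lemma 1,
$$W_j=\mu_j^{-1}B_j\,\mu_j^{-1},\qquad\text{where } B_j=\mu_jW_j\mu_j\text{ is elementary}.\tag{3}$$
The operator $\mu_j^{-1}$ is bounded from $\mathcal M^0$ to $L^2$ and from $L^2$ to $\mathcal E^0$. It is also bounded from $\mathcal M^1$ to $H^1$, because it commutes with $\mathbf P$ and $|\partial_t\mu_j^{-1}|\le\mu_j^{-1}$. Lemma 1(i) now gives boundedness for $k=0$, and compactness. The other claims follow from Lemma 1(ii) and (iii).

(ii) We claim that
$$\langle p\rangle^\delta|G(t-t',p)|+\delta\,|\partial_tG(t-t',p)|\le C\mu(t,p)^{1/2}\mu(t',p)^{1/2}.\tag{4}$$
The left side is uniformly bounded in the Dirac case, and also in the Klein–Gordon case when $|p|\ge1$. In the remaining case, use $|G|\le|t-t'|\le\langle t\rangle\langle t'\rangle$ and (2).

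Multiply any kernel on the left of (4) by $\mu(t,p)^{-1}\mu(t',p)^{-1}$. By (2), the result is Hilbert–Schmidt on $L^2(dt)$, uniformly in $p$. Since $G(0,p)=0$ when $\delta=1$, differentiation in $t$ produces no boundary term. This proves the case $k=0$, and commuting derivatives proves the rest.

(iii) Let $\mathcal F^k=\{h:\langle t\rangle^2\partial^\alpha h\in L^2,\ |\alpha|\le k\}\subset\mathcal E^k$. By (2) and the decay of the coefficients, $Q:\mathcal M^{k+\delta}\to\mathcal F^k$ is bounded.

For $h\in\mathcal F^k$, write $|h|_k(t)=\sum_{|\alpha|\le k}\|\partial^\alpha h(t)\|_{L^2(\mathbb R^s)}$. From (4) and $\mu\le\langle t\rangle^2$,
$$|QR_0^+h|_k(t)\le C\langle t\rangle^{-4}\int_{-\infty}^t\langle t'\rangle\,|h|_k(t')\,dt'.$$
The integral is at most $C\|h\|_{\mathcal F^k}$. Since $\langle t\rangle^{-3}$ is integrable, iteration gives $\|(QR_0^+)^{j+1}\|_{\mathcal F^k\to\mathcal F^k}\le C_k^{j+1}/j!$. As $QR_0^+$ maps $\mathcal E^k$ boundedly into $\mathcal F^k$, the Neumann series converges on $\mathcal E^k$. The advanced case is the same. ∎

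**The Green operators of $D$.** For $h\in\mathcal E$ and $t\le0$,
$$\|\partial^\alpha R_0^+h(t)\|\le\int_{-\infty}^t\langle t'\rangle\|\partial^\alpha h(t')\|\,dt'.$$
So $R_0^+h$ is retarded. A retarded solution of $D_0f=0$ vanishes, by conservation of energy or of the $L^2$ norm.

Consequently, a retarded $f$ with $Df=h\in\mathcal E$ has the form $f=R_0^+h'$, where $h'=h-Qf\in\mathcal E$. The equation $Df=h$ then reads $(1+QR_0^+)h'=h$. This proves the existence and uniqueness claimed in Section 2, with
$$R^\pm=R_0^\pm(1+QR_0^\pm)^{-1}=(1-R^\pm Q)R_0^\pm:\ \mathcal E^k\to\mathcal M^{k+\delta}.\tag{5}$$
The Neumann series preserves causal supports, so these are the usual Green operators on $C_0^\infty$.

The Dirac Green operator does not gain a derivative. The next lemma shows that two of them gain one when an admissible perturbation stands between them.

**Lemma 3.** *If $W$ is admissible, then $R^\pm WR^\pm:\mathcal E^k\to\mathcal M^{k+1}$ is bounded.*

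*Proof.* For Klein–Gordon this follows from (5) and Lemma 2(i).

For Dirac, let $D'=2m-D_0=i\gamma^\nu\partial_\nu+m$, so that $D_0D'=\Box+m^2$. Let $\Delta^\pm$ be the Green operators of $\Box+m^2$. By uniqueness, $R_0^\pm=\Delta^\pm D'$ on $\mathcal E$.

The operator $W^\sharp=[D',W]+2mW$ is a sum of elementary operators with the same vectors $a_j$. This is clear for Schwartz kernels. For scalar $w$, it follows from
$$[D',L_{\theta,w}]=i\gamma^\nu L_{\theta,\partial_\nu w}.$$

For $h\in\mathcal E$ and $f=R_0^\pm h$ we have $D'f=2mf-h$. Hence $D'Wf=W^\sharp f-Wh$, and
$$R_0^\pm WR_0^\pm=\Delta^\pm\,(W^\sharp R_0^\pm-W).$$
By Lemma 2, the right side is bounded from $\mathcal E^k$ to $\mathcal M^{k+1}$. The identity extends to $\mathcal E^k$ by density. Finally, (5) gives
$$R^\pm WR^\pm=(1-R^\pm Q)\,R_0^\pm WR_0^\pm\,(1+QR_0^\pm)^{-1},$$
and $1-R^\pm Q$ is bounded on $\mathcal M^{k+1}$. ∎

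## 4. Proof of Theorem 1

Let $A$ be either of $A^\pm=WR^\pm$. By Lemmas 2 and 3:

* $A$ is bounded on every $\mathcal E^k$ and maps $\mathcal E$ continuously into $\mathcal S$;
* $A^2:\mathcal E^k\to\mathcal E^{k+1}$ is bounded;
* $A^2$ is compact on $\mathcal E^0$.

Moreover, $A^{2k+1}=WR^\pm A^{2k}$. So for each Schwartz seminorm $q(h)=\|x^\beta\partial^\alpha h\|_{L^2}$ there is an $r$ with
$$q(A^rh)\le C\|h\|_{\mathcal E^0}.\tag{6}$$

Apply Riesz–Schauder theory for operators with a compact power. The nonzero spectrum of $A$ on $\mathcal E^0$ consists of eigenvalues of finite multiplicity, which can accumulate only at $0$. Thus $1+\lambda A$ is invertible on $\mathcal E^0$, with holomorphic inverse, outside a closed discrete set of nonzero $\lambda$. On that set it has a nonzero finite-dimensional kernel.

If $h\in\mathcal E^0$ and $(1+\lambda A)h=g\in\mathcal E$, then for every $r$
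$$h=\sum_{j<r}(-\lambda A)^jg+(-\lambda A)^rh.\tag{7}$$
Hence $h\in\mathcal E$, and $h-g=-\lambda Ah\in\mathcal S$. By (6) and (7), wherever the inverse exists on $\mathcal E^0$, it is continuous and holomorphic on $\mathcal E$ and on $\mathcal S$.

A retarded $f$ solves $D_\lambda f=g\in\mathcal E$ exactly when $f=R^+h$ with $h\in\mathcal E$ and $(1+\lambda A^+)h=g$. Indeed, $h=Df=g-\lambda Wf$. The advanced case is analogous.

Taking $g=0$ identifies $\Lambda$ with the union of the two discrete sets above and proves (a). General $g$ gives (b). The identity $R_\lambda^\pm D_\lambda g=g$ follows from uniqueness, since every $g\in\mathcal E$ is both retarded and advanced.

For (c), a function $f\in\mathrm{Sol}_\lambda$ with $f_{\rm in}=f_0$ is the same thing as $f=f_0+R^+h$ with
$$(1+\lambda A^+)h=-\lambda Wf_0\in\mathcal S .$$
For $\lambda\notin\Lambda$ there is exactly one such $h$. Then $f_{\rm out}=f_0-Rh$, which is (1). The same argument with $A^-$ shows that $f\mapsto f_{\rm out}$ is bijective. ∎

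## 5. Proof of Theorem 2

**Step 1: $W$ is local in the variable $\tau=t-a\cdot p$.** The operator $U$ commutes with all derivatives, and hence with $D$. Both $U$ and $U^{-1}$ preserve $\mathcal S$. They also preserve $\mathcal E$ and $\mathcal M$, because $\langle\tau+a\cdot p\rangle^{\pm1}\le C\langle p\rangle\langle\tau\rangle^{\pm1}$.

Let $\theta'$ be the spatial block of $\theta$, and write $k=(k_0,\mathbf k)$. Then $\theta k=(a\cdot\mathbf k,\,-k_0a+\theta'\mathbf k)$. The definition of $e^{ik\cdot X}$ gives
$$(Ue^{ik\cdot X}U^{-1}u)^\sim(\tau,p)=e^{\,i(k_0\tau+k_0a\cdot(2p-\mathbf k)-p\cdot\theta'\mathbf k)}\,\tilde u(\tau,p-\mathbf k).$$
Integrating against $\hat w$, we obtain $(UWU^{-1}u)(\tau)=B(\tau)u(\tau)$, where
$$\widetilde{B(\tau)\psi}(p)=(2\pi)^{-s/2}\int\tilde w\big(\tau+a\cdot(p+q),\,p-q\big)\,e^{ip\cdot\theta'q}\,\tilde\psi(q)\,dq.\tag{8}$$
This kernel and all its $\tau$-derivatives decay rapidly in $p-q$, uniformly in the other variables. By Schur's test, $B(\tau)$ is a bounded, norm-smooth family of operators on every $H^r(\mathbb R^s)$. The identity for $UWU^{-1}$ extends from $\mathcal S$ to $\mathcal M$, because $\mathcal S$ is dense in $\langle\tau\rangle^2L^2$.

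**Step 2: $A^\pm$ has spectral radius zero.** Let $\Pi_c$ multiply $\tilde f$ by the indicator function of $\{t-a\cdot p<c\}$. By Step 1, $\Pi_c$ commutes on $L^2$ with every Moyal multiplier having matrix $\theta$. By (3), it commutes with $W:\mathcal M^0\to\mathcal E^0$.

The operator $R^+=R_0^+$ acts at fixed $p$ and is retarded in $t$. So $\Pi_cR^+=\Pi_cR^+\Pi_c$, and therefore
$$\Pi_cA^+=\Pi_cA^+\Pi_c.\tag{9}$$
The compact operator $K=(A^+)^2$ on $\mathcal E^0$ satisfies the same identity.

Suppose that $Kh=zh$ with $z\ne0$. The $\Pi_c$ are orthogonal projections on $\mathcal E^0$. They depend strongly continuously on $c\in[-\infty,\infty]$, with $\Pi_{-\infty}=0$ and $\Pi_\infty=1$. Since $K$ is compact, $c\mapsto\Pi_cK$ is norm continuous on this compact interval. Choose $-\infty=c_0<\dots<c_\ell=\infty$ such that
$$\|(\Pi_{c_{i+1}}-\Pi_{c_i})K\|<|z|\quad\text{for all }i.$$
If $\Pi_{c_i}h=0$, then $h'=\Pi_{c_{i+1}}h$ satisfies
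$$zh'=(\Pi_{c_{i+1}}-\Pi_{c_i})Kh=(\Pi_{c_{i+1}}-\Pi_{c_i})Kh'.$$
Hence $h'=0$, and by induction $h=0$.

Thus the compact operator $K$ has no nonzero eigenvalue, and $\|(A^+)^j\|^{1/j}\to0$. For $A^-$, use the projections $1-\Pi_c$ in the opposite order. It follows that $\Lambda=\emptyset$.

**Step 3: parts (a) and (b).** By (6),
$$q(A^{r+j}g)\le C\|A^j\|\,\|g\|_{\mathcal E^0}.$$
So for $g\in\mathcal E$, the series $\sum_{j\ge1}(-\lambda A)^jg$ converges in $\mathcal S$, locally uniformly in $\lambda\in\mathbb C$. Together with Theorem 1, this proves (a). Part (b) follows term by term from (9) and the corresponding identity for $R^+$, and likewise in the advanced case.

**Step 4: part (c).** By Step 1, $u=Uf$ has to solve
$$(D+\lambda B(\tau))u=0.\tag{10}$$
This is a bounded, norm-smooth perturbation of the free evolution on $H^r$ (Dirac) or on $H^{r+1}\times H^r$ (Klein–Gordon), for every $r$. Picard iteration gives a unique solution $u\in C^\infty(\mathbb R;H^\infty)$ for any $H^\infty$ data at any time. It remains to show that $u\in\mathcal M$.

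Choose a smooth $\chi(\tau)$ equal to $0$ for $\tau\le0$ and to $1$ for $\tau\ge1$. Then $g=[D,\chi]u$ lies in $\mathcal E$ and is supported in $0\le\tau\le1$. Both $\chi u$ and $UR^+_\lambda U^{-1}g$ solve $(D+\lambda B(\tau))v=g$. Both vanish for $\tau<0$, the second by (b). By uniqueness for (10), they coincide. Similarly, $(1-\chi)u=-UR_\lambda^-U^{-1}g$. Hence $u\in\mathcal M$. ∎

## 6. Proof of Theorem 3

**Part (a).** We have $\gamma^0D=-i\partial_t+H(\mathbf P)+\gamma^0V$, and the spatial part is symmetric. For $f,g\in\mathcal M$ with $Df,Dg\in\mathcal S$, it follows that
$$\frac d{dt}\big(f(t),g(t)\big)=i\big(f(t),\gamma^0Dg(t)\big)-i\big(\gamma^0Df(t),g(t)\big).$$
In particular, the inner product is conserved on $\mathrm{Sol}_0$. The symmetry of $\gamma^0W$ extends to $\mathcal M^0$ by Lemma 2(i) and density. Integrating over $t$ therefore gives
$$(f_{\rm out},g_{\rm out})-(f_{\rm in},g_{\rm in})=i\langle f,\gamma^0D_\lambda g\rangle-i\langle\gamma^0D_\lambda f,g\rangle.\tag{11}$$
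Thus $\|f_{\rm in}\|=\|f_{\rm out}\|$ for $f\in\mathrm{Sol}_\lambda$. So the retarded and the advanced solutions form one and the same space
$$\mathcal N=\{u\in\mathrm{Sol}_\lambda:u_{\rm in}=u_{\rm out}=0\}.$$
It is finite-dimensional by Theorem 1(a).

We remove $\mathcal N$ by a finite-rank change of the potential. Choose a basis $u_1,\dots,u_d$ of $\mathcal N$ and functions $v_i\in C_0^\infty$ with $\langle v_i,u_j\rangle=\delta_{ij}$. Set
$$W'=\lambda W+\gamma^0\sum_{i=1}^dv_i\langle v_i,\cdot\rangle .$$
This operator is admissible.

Suppose that $f\in\mathcal M$ and $(D+W')f=0$. Apply (11) to the pair $u_j,f$. It gives
$$0=\langle u_j,\gamma^0D_\lambda f\rangle=-\langle v_j,f\rangle .$$
Hence the solution space of $D+W'$ is exactly
$$\mathrm{Sol}'=\{f\in\mathrm{Sol}_\lambda:\langle v_j,f\rangle=0\text{ for all }j\},$$
and $\mathrm{Sol}_\lambda=\mathrm{Sol}'\oplus\mathcal N$.

In particular, $\mathrm{Sol}'$ contains no nonzero retarded or advanced element. Apply Theorem 1(c) to $W'$ at coupling $1$. Both asymptote maps are bijections $\mathrm{Sol}'\to\mathrm{Sol}_0$, and both vanish on $\mathcal N$. So $S_\lambda$ is well defined and equals the scattering operator of $D+W'$. It is bijective, and it is isometric by (11).

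**Part (b).** Replace $\mathcal M$ by the smooth functions with spacelike compact support, and $\mathcal S$ by $C_0^\infty$. Both $D$ and $D^*$ have continuous causal Green operators $C_0^\infty\to C^\infty$, and those of $D^*$ are the formal adjoints of $R^\mp$ [LV, Theorem 2.2]. Formula (11) holds with the same proof.

We need a substitute for Theorem 1. Let $T$ have a smooth kernel supported in $K\times K$, with $K$ compact. Applying the adjoint Green operator in the second variable shows that $TR^\pm$ has a smooth kernel. So $TR^\pm$ is compact on $L^2(K)$, and its range consists of smooth functions supported in $K$. By the Fredholm alternative, $1+TR^\pm$ has finite-dimensional kernel on the space of such functions, and it is bijective there whenever it is injective.

Taking $T=\lambda W$ gives $\dim\mathcal N<\infty$. The operator $W'$ again has a $C_0^\infty$ kernel, and $1+W'R^\pm$ is injective because $\mathrm{Sol}'\cap\mathcal N=0$. The argument for Theorem 1(c), and hence the rest of (a), now applies unchanged.

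**Part (c).** Write $H=H(\mathbf P)$ on $\mathfrak h=L^2(\mathbb R^s,\mathbb C^N)$, and let $\pi_\pm$ be its positive and negative spectral projections. By the Shale–Stinespring criterion [SS], a unitary $S$ on $\mathfrak h$ is implementable in the vacuum representation if and only if $\pi_+S\pi_-$ and $\pi_-S\pi_+$ are Hilbert–Schmidt.

Replacing $\lambda W$ by $W'$, we may assume that $\lambda=1\notin\Lambda$. Write $S=S_1$, and define $(\Gamma\psi)(t)=e^{-itH}\psi$. By (2), $\Gamma:\mathfrak h\to\mathcal M^0$ is bounded. Its adjoint is $\Gamma^*:\mathcal E^0\to\mathfrak h$, with $\Gamma^*h=\int e^{itH}h(t)\,dt$. Since $R=-i\Gamma\Gamma^*\gamma^0$, formula (1) becomes
$$S-1=-i\,\Gamma^*\gamma^0(1+WR^+)^{-1}W\Gamma\quad\text{on }\mathfrak h .$$

We first show that $W\Gamma\langle\mathbf P\rangle^{-s}:\mathfrak h\to\mathcal E^0$ is Hilbert–Schmidt. We have
$$\Gamma\psi=(2\pi)^{-s/2}\sum_\pm\int e^{i(p\cdot\mathbf x\mp\omega t)}\pi_\pm(p)\tilde\psi(p)\,dp .$$
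Apply the plane-wave bound of Lemma 1(i) to each elementary operator $\mu_jW_j$. It shows that $W\Gamma\langle\mathbf P\rangle^{-s}$ has an $\mathcal E^0$-valued kernel of norm $O(\langle p\rangle^{-s})$, which is square integrable in $p$. The Hilbert–Schmidt norm is bounded by Schwartz seminorms of the symbols and kernels.

Let $(T_yf)(t)=f(t-y)$ and $W_y=T_yWT_{-y}$. The symbols and kernels of $W_y$ are translates of those of $W$, so they depend smoothly on $y$ in the Schwartz topology. Since $T_y$ commutes with $R^+$ and $T_y\Gamma=\Gamma e^{iyH}$,
$$e^{iyH}(S-1)\langle\mathbf P\rangle^{-s}e^{-iyH}=-i\,\Gamma^*\gamma^0(1+W_yR^+)^{-1}\,W_y\Gamma\langle\mathbf P\rangle^{-s}.$$
The operator $1+W_yR^+=T_y(1+WR^+)T_{-y}$ is invertible on $\mathcal E^0$ and norm-smooth in $y$. The displayed expression is therefore smooth in $y$ in Hilbert–Schmidt norm.

Let $Z(p,q)$ be the square-integrable momentum kernel of $\pi_\pm S\pi_\mp\langle\mathbf P\rangle^{-s}$. Conjugation by $e^{iyH}$ multiplies this kernel by $e^{\pm iy(\omega(p)+\omega(q))}$. Smoothness in $y$ and Stone's theorem give
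$$(1+\omega(p)+\omega(q))^sZ\in L^2 .$$
Thus $\langle q\rangle^sZ\in L^2$, and $\pi_\pm S\pi_\mp$ is Hilbert–Schmidt. ∎

## 7. Matrix symbols in the Dirac equation

**Proposition 4.** *Consider the Dirac case with $Q=0$.*

(a) *For any finite sum $W$ of elementary operators, the conclusions of Theorem 1(b) and (c) hold for sufficiently small $|\lambda|$.*

(b) *For $n=2$ and $m=0$, there is a real scalar Schwartz function $w$ such that, with $W=\gamma^0L_{\theta,w}$ and $\theta_{01}=1/2$, the operator $1+\lambda WR^+$ fails to be surjective on $\mathcal S$ along a nonconstant curve of couplings.*

*Proof.* (a) Let $A=WR^\pm$, and take $b>\|A\|_{\mathcal E^0\to\mathcal E^0}$. By Lemmas 1 and 2, all iterated commutators of $A$ with derivatives are bounded on $\mathcal E^0$. In each term of the Leibniz expansion of $\partial^\alpha A^jg$, at most $|\alpha|$ factors $A$ are differentiated. Hence
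$$\|A^j\|_{\mathcal E^k\to\mathcal E^k}\le C_k(j+1)^kb^j .$$
For $|\lambda|<1/b$, the Neumann series converges on every $\mathcal E^k$. Since $A:\mathcal E\to\mathcal S$ is continuous, it also converges on $\mathcal S$. The remaining arguments of Section 4 apply unchanged.

(b) Take $\gamma^0\gamma^1=\mathrm{diag}(1,-1)$, and use the coordinates $u=t-x_1$, $v=(t+x_1)/2$. Let $w=2e^{-u^2-v^2}$ and $L=L_{\theta,w}$. Conjugation by $\gamma^0$ turns $1+\lambda WR^+$ into a diagonal operator. Its first entry is $1+\lambda LG^+$, where $G^+$ is the retarded inverse of $-i\partial_v$.

Fourier transform $v$ to $\kappa$, and set $q=u+\kappa/2$ and $E=u-\kappa/2$. In these variables,
$$X_0-X_1=q,\qquad \tfrac12(X_0+X_1)=i\partial_q,\qquad G^+=(q-E-i0)^{-1}.$$
So $L$ acts only in $q$, as the Weyl quantization of $2e^{-q^2-\xi^2}$. This is the orthogonal projection onto $\varphi(q)=\pi^{-1/4}e^{-q^2/2}$. Consequently,
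$$LG^+(\varphi\otimes c)=\varphi\otimes Fc,\qquad F(E)=\int\frac{\varphi(q)^2}{q-E-i0}\,dq .$$
The function $F$ is continuous, and $\operatorname{Im}F=\pi\varphi^2$. So $F$ is nonconstant and has no zeros.

Any Schwartz solution of $(1+\lambda LG^+)h=\varphi\otimes\varphi$ lies in the range of $L$. Hence $h=\varphi\otimes c$, with $c$ Schwartz and $(1+\lambda F)c=\varphi$. This is impossible if $\lambda=-1/F(E_0)$ for some $E_0\in\mathbb R$. ∎
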